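\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Stable Tetraquarks without Heavy Quarks in 1+1 and 2+1 Dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has long been known that two pions made of four distinct, degenerate flavors cannot repel. This inequality is made strict here. With one or two infinite space dimensions, lattice QCD has a flavor-exotic state strictly below the two-pion threshold, for any number of colors and with no expansion in the coupling or the quark mass. The proof assumes a mass gap, an isolated pion pole, and a pion mass that depends on the gauge action. For positive bare quark mass the state is stable against all strong decays, as is a $q^n\bar q^n$ state for every $n\le N_f/2$. In 3+1 dimensions the method gives a positive lower bound on a sum of scattering lengths, but does not establish binding.
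\end{abstract}

\maketitle

\section{Introduction}

In 1992 Manohar and Wise argued that QCD must contain a stable $QQ\bar q\bar q$ hadron if the quark $Q$ is heavy enough \cite{MW}. The leading tetraquark candidates found since then also contain heavy quarks. The survey of Brice\~no {\it et al.} therefore asks whether heavy quarks are needed at all (item 3.8 of Ref.~\cite{survey}). Its evidence comes from large $N_c$, where narrow tetraquarks are absent for fundamental quarks \cite{CL1} and present for two-index antisymmetric quarks \cite{CL2}. The closest results for fundamental quarks are the following.

\begin{quote}
\begin{description}
\item[QCD inequalities] \hfill \\
With four degenerate flavors, the Schwarz inequality bounds a two-pion correlator below by the square of the pion correlator \cite{EGW,NS,GPS,Nussinov,NL}. This fixes the sign of the interaction, and leaves a bound state as a possibility.

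\item[1+1 dimensions] \hfill \\
Sazdjian finds a tetraquark just below threshold by computing amplitudes through order $1/N_c^2$ and unitarizing them \cite{Saz1,Saz2}.

\item[2+1 dimensions] \hfill \\
Two-meson bound states have been obtained in strongly coupled lattice models \cite{FOF}.

\item[3+1 dimensions] \hfill \\
Four-flavor simulations find attraction in the flavor-antisymmetric channel, and are consistent with a virtual state at $N_c=3$ \cite{BHR}.
\end{description}
\end{quote}

A weak attractive potential binds in one or two space dimensions \cite{Simon}, so it is natural to expect that the inequality produces a tetraquark there. Two steps are missing. The inequality also holds for free quarks, so it does not show that any attraction is present. Furthermore, a relativistic gauge theory is not described by a potential.

Both steps are supplied here, at finite $N_c$ and with dynamical quarks. The variance of the pion correlator over gauge fields is itself a two-pion correlator, as in the Parisi--Lepage analysis of noise \cite{Lepage}. We show that the relative variance grows at least linearly in time if the pion couples to gluons, and that such growth requires a bound state when there are at most two infinite space dimensions. The phenomenon is analogous to replica binding and strong disorder for directed polymers \cite{Kardar,Lacoin}. Those results use a sum over paths with positive weights in an independent environment, and neither feature is available in QCD.

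The next section states the assumptions and proves that binding occurs. Section \ref{sec-spec} establishes stability and treats larger multiquarks. Finally, section \ref{sec-phen} gives a heavy quark result that needs none of the assumptions, and the consequences in 3+1 dimensions.

\section{Lattice QCD Inequalities}

\begin{enumerate}[{1}.1]

\item \textbf{Specify the theory and the result.}

Consider $SU(N_c)$ gauge theory, $N_c\ge2$, with the Wilson action and an even number $N_f\ge4$ of degenerate Wilson quarks. We work at fixed lattice spacing, in lattice units. There are $d$ infinite space directions. Further space directions of finite extent are allowed; position sums include them, and they only affect constants. In 2+1 dimensions four-component spinors are used, so that $\gamma_5$ exists.

Three exact properties are needed. The measure on gauge fields is positive, and the quark propagator obeys $S(x,y)=\gamma_5S(y,x)^\dagger\gamma_5$ \cite{Weingarten}. There is also a positive transfer matrix $e^{-H}$ \cite{LuscherT}. The last property holds for all positive bare masses, and in four dimensions for hopping parameter $\kappa<1/6$.

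Let $\pi_{f\bar g}$ be the local pseudoscalar density with flavors $f\ne g$, and put
\begin{equation}
X(y;x)=\tr\,[S(y,x)S(y,x)^\dagger]\ge0 .
\end{equation}
The pion two-point function is $\langle X(y;x)\rangle$. Four distinct flavors allow only one Wick contraction, so
\begin{equation}
\langle\pi_{1\bar3}(y)\,\pi_{2\bar4}(y')\,\pi^\dagger_{2\bar4}(x')\,\pi^\dagger_{1\bar3}(x)\rangle=\langle X(y;x)\,X(y';x')\rangle .
\label{four}
\end{equation}
The truncated part of this function is $\Cov(X(y;x),X(y';x'))$.

We make three assumptions. Throughout, $C$ denotes positive constants that do not depend on the time separation.

\begin{description}
\item[(A) Isolated pion.] For some $Z,m,\Delta>0$,
\begin{equation}
c(t)\equiv\sum_{\bf y}\langle X({\bf y},t;0)\rangle=Ze^{-mt}\,[1+O(e^{-\Delta t})].
\end{equation}
The probability distribution $q_t({\bf y})=\langle X({\bf y},t;0)\rangle/c(t)$ obeys $\sum_{\bf y}|{\bf y}|^2q_t({\bf y})\le Ct$. This says that the pion dispersion curve has finite curvature at rest.

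\item[(B) Mass gap.] The vacuum is unique and has a gap. Truncated correlation functions of local gauge-invariant fields are bounded by $Ce^{-\alpha D}$, where $\alpha>0$ and $D$ is the diameter of the set of points.

\item[(C) Coupling to gluons.] Some real, local, gauge-invariant function ${\cal O}$ of the links has a nonzero forward matrix element $\sigma$ in the pion:
\begin{equation}
\sum_{{\bf y},{\bf z}}\sum_{s=0}^{t-1}\Cov\big(X({\bf y},t;0),{\cal O}({\bf z},s)\big)=c(t)\,[\sigma t+O(1)],\qquad\sigma\ne0 .
\label{three}
\end{equation}
\end{description}

Assumptions (A) and (B), and the form of Eq.~(\ref{three}), are the usual premises of lattice spectroscopy in a massive phase. They are not proved here. If ${\cal O}$ is the plaquette term that multiplies $\beta$, then $\sigma=-\partial m/\partial\beta$. The condition $\sigma\neq0$ can be met unless the pion mass is stationary under every local change of the gauge action. All three assumptions concern the vacuum and the properties of one pion. None specifies the sign or strength of the force between two.

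For $n\le N_f/2$, let $M_n$ be the lowest energy among states with quark number $+1$ for flavors $1,\dots,n$, quark number $-1$ for flavors $n+1,\dots,2n$, and zero for the rest.

\medskip
\noindent{\bf Theorem 1.} {\it If $d=1$ or $d=2$ and (A)--(C) hold, then $M_2<2m$.}
\medskip

The proof compares two bounds on the relative variance per unit volume,
\begin{equation}
R(t)=\frac1{c(t)^2}\sum_{{\bf x}',{\bf y},{\bf y}'}\Cov\big(X({\bf y},t;0),X({\bf y}',t;{\bf x}',0)\big).
\end{equation}

\item \textbf{Bound the variance from below.}

Let $\chi=\sum_z\Cov({\cal O}(z),{\cal O}(0))\ge0$, where the sum runs over spacetime, and let $g=\sigma^2/\chi$. If $\chi=0$, take $g$ to be any positive number.

\medskip
\noindent{\bf Lemma 1.} {\it In any dimension, $R(t)\ge0$ and $R(t)\ge gt-C$.}
\medskip

\noindent{\it Proof.} For translation-covariant real functions $F({\bf x})$ and $F'({\bf x})$ of the gauge field with summable covariances, define
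\begin{equation}
(F,F')=\sum_{\bf x}\Cov\big(F({\bf 0}),F'({\bf x})\big).
\end{equation}
This form is positive semidefinite, because $(F,F)$ is the limit of $|\Lambda|^{-1}{\rm Var}\sum_{{\bf x}\in\Lambda}F({\bf x})$ over large boxes $\Lambda$. Take
\begin{equation}
Y({\bf x})=\sum_{\bf y}X({\bf y},t;{\bf x},0),\qquad A({\bf x})=\sum_{s=0}^{t-1}{\cal O}({\bf x},s).
\end{equation}
By definition $(Y,Y)=c(t)^2R(t)$. Assumption (B) gives $(A,A)=\chi t+O(1)$, and Eq.~(\ref{three}) gives $(Y,A)=c(t)[\sigma t+O(1)]$. The Schwarz inequality then yields
\begin{equation}
R(t)\,[\chi t+O(1)]\ge[\sigma t+O(1)]^2,
\end{equation}
which proves the claim. $\square$

This is the Cram\'er--Rao inequality of statistics, with the gauge coupling playing the role of the estimated parameter.

\item \textbf{Bound the variance from above.}

\medskip
\noindent{\bf Lemma 2.} {\it Let $d\le2$. There are constants $t_0$ and $C$ with the following property. If $t\ge t_0$ is a multiple of four and $M_2\ge2m-t^{-5}$, then}
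\begin{equation}
R(t)\le2R(t/4)+\frac{Ct}{\ln t}.
\label{rec}
\end{equation}

\noindent{\it Proof.} Let $\ell=t\max(1,4m/\alpha)$, and choose the relative wavefunction
\begin{equation}
\psi({\bf r})=\begin{cases}1,&|{\bf r}|\le\ell,\\ 2-\ln|{\bf r}|/\ln\ell,&\ell\le|{\bf r}|\le\ell^2,\\ 0,&|{\bf r}|\ge\ell^2 .\end{cases}
\label{psi}
\end{equation}
Its lattice gradient vanishes outside $\ell-1\le|{\bf r}|\le\ell^2+1$, and is at most $C/(|{\bf r}|\ln\ell)$ inside. For $d\le2$ it follows that
\begin{equation}
\|\psi\|^2\le Ct^4,\qquad\|\nabla\psi\|^2\le\frac C{\ln t}.
\label{norms}
\end{equation}
The second bound is where the restriction on $d$ is essential.

Define $\Phi({\bf x})=\sum_{\bf r}\psi({\bf r})\,\pi_{1\bar3}({\bf x})\pi_{2\bar4}({\bf x}+{\bf r})$. By Eq.~(\ref{four}), its zero-momentum correlator at time $u$ is
\begin{equation}
G(u)=\sum_{{\bf x}',{\bf y},{\bf y}'}\psi({\bf x}')\,\psi({\bf y}'-{\bf y})\,\big\langle X({\bf y},u;0)\,X({\bf y}',u;{\bf x}',0)\big\rangle .
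\end{equation}
This is the limit of $|\Lambda|^{-1}$ times the two-point function of $\sum_{{\bf x}\in\Lambda}\Phi({\bf x})$. Each such function has a positive spectral measure supported at energies $E\ge M_2$. Hence
\begin{equation}
0\le G(t)\le e^{-M_2(t-s)}G(s),\qquad1\le s\le t .
\end{equation}
Put $s=t/4$, and use (A) together with $M_2\ge2m-t^{-5}$. For large $t$,
\begin{equation}
\frac{G(t)}{c(t)^2}\le(1+Ct^{-4})\,\frac{G(s)}{c(s)^2}.
\label{mono}
\end{equation}

We now evaluate both sides. For $1\le u\le t$, split $\langle XX\rangle$ into $\langle X\rangle\langle X\rangle$ and the covariance. With ${\bf w}={\bf y}'-{\bf x}'$, the first part contributes to $G(u)/c(u)^2$ the amount
\begin{equation}
\sum_{{\bf w},{\bf y}}q_u({\bf w})q_u({\bf y})\sum_{{\bf x}'}\psi({\bf x}')\psi({\bf x}'+{\bf w}-{\bf y})=\|\psi\|^2-K(u),
\end{equation}
where
\begin{equation}
K(u)=\frac12\sum_{{\bf w},{\bf y}}q_u({\bf w})q_u({\bf y})\,\|\psi-\psi(\cdot+{\bf w}-{\bf y})\|^2 .
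\end{equation}
The triangle inequality gives $\|\psi-\psi(\cdot+{\bf z})\|\le|{\bf z}|\,\|\nabla\psi\|$. By (A) and Eq.~(\ref{norms}),
\begin{equation}
0\le K(u)\le Cu\,\|\nabla\psi\|^2\le\frac{Ct}{\ln t}.
\end{equation}

The covariance contributes $R(u)+\rho(u)$, where $\rho(u)$ comes from the difference between $\psi({\bf x}')\psi({\bf y}'-{\bf y})$ and $1$. That difference is at most one in size, and it vanishes unless the four points have diameter greater than $\ell$. By (B), and because $c(u)\ge Ze^{-mu}$,
\begin{equation}
|\rho(u)|\le Ce^{2mu-\alpha\ell/2}\le C .
\end{equation}

Inserting these results in Eq.~(\ref{mono}) gives
\begin{equation}
\|\psi\|^2-\frac{Ct}{\ln t}+R(t)-C\le(1+Ct^{-4})\big[\|\psi\|^2+R(t/4)+C\big].
\end{equation}
The term $\|\psi\|^2$ cancels, up to $Ct^{-4}\|\psi\|^2\le C$. Since $R(t/4)\ge0$, Eq.~(\ref{rec}) follows for large $t$. $\square$

\item \textbf{Compare the bounds.}

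\noindent{\it Proof of Theorem 1.} Let $r_k=R(4^k)/4^k$, and fix $k_0\ge2$ with $4^{k_0}\ge t_0$. Suppose that
\begin{equation}
M_2\ge2m-4^{-5k_*}
\label{supp}
\end{equation}
for some $k_*>k_0$. Lemma 2 then applies at $t=4^k$ for every $k_0<k\le k_*$, and gives
\begin{equation}
r_k\le\frac12r_{k-1}+\frac Ck .
\end{equation}
Set $C_1=\max(4C,k_0r_{k_0})$. Because $k/(2k-2)\le3/4$ for $k\ge3$, induction gives $r_k\le C_1/k$ throughout this range. Lemma 1, on the other hand, gives $r_k\ge g-C_2/k$ for a constant $C_2$. Neither $C_1$ nor $C_2$ depends on $k_*$.

Equation (\ref{supp}) is therefore false for any integer $k_*>\max(k_0,(C_1+C_2)/g)$. For such a $k_*$ we have $2m-M_2>4^{-5k_*}>0$. $\square$

The resulting lower bound on the binding energy has the form $e^{-C/g}$ at small $g$, which is familiar from weak potentials in two space dimensions. No attempt has been made to optimize it for $d=1$.

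\end{enumerate}

\section{The Exotic Spectrum}
\label{sec-spec}

A state below two pions might still be a continuum state of other hadrons, such as a baryon and an antibaryon. This possibility is excluded next. In this section the bare quark mass $m_0$ is positive. Then $\|S\|\le1/m_0$ in every gauge field, and $X$ is bounded.

\begin{enumerate}[{2}.1]

\item \textbf{Establish stability for every number of quark pairs.}

\medskip
\noindent{\bf Theorem 2.} {\it Assume the hypotheses of Theorem 1 and $m_0>0$, and let $B=2m-M_2>0$. For every $2\le n\le N_f/2$,
\begin{equation}
M_n\le nm-(n-1)B,
\label{Mn}
\end{equation}
and $M_n$ lies strictly below every threshold of two or more hadrons with the same flavor quantum numbers.}
\medskip

Each of these sectors thus contains a stable hadron whose minimal quark content is $q^n\bar q^n$.

\medskip
\noindent{\it Proof.} For real $s\ge0$ define
\begin{equation}
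E_s=-\limsup_{t\to\infty}\frac1t\ln\,\sup_{\bf y}\,\langle X({\bf y},t;0)^s\rangle .
\end{equation}
Clearly $E_0=0$, and $E_s$ is nondecreasing because $X$ is bounded. The logarithm of a moment is convex in $s$, and both the supremum and the limit superior preserve convexity. Hence $E_s$ is concave.

We also have $E_1=m$. Indeed, $\sup_{\bf y}\langle X\rangle\le c(t)$, while (A) puts half of $q_t$ within a radius $C\sqrt t$, so that $\sup_{\bf y}\langle X\rangle\ge c(t)/(Ct^{d/2})$.

The exponents are related to the spectrum by Weingarten's method \cite{Weingarten}. Take any gauge-invariant polynomial operator of finite support with quark numbers $n_f$, and put $s=\frac12\sum_f|n_f|$. Every Wick contraction of its two-point function contains at least $2s$ propagators joining source and sink. All other factors are bounded, and H\"older's inequality gives
\begin{equation}
\Big\langle\prod_{i=1}^{2s}X(y_i;x_i)^{1/2}\Big\rangle\le\prod_{i=1}^{2s}\big\langle X(y_i;x_i)^s\big\rangle^{1/2s}.
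\end{equation}
Such operators generate a dense set of states in the sector. Every state with these quark numbers therefore has energy at least $E_s$, and in particular $M_n\ge E_n$.

Conversely, $\langle X(y;0)^n\rangle$ is the two-point function of $\prod_{f=1}^n\pi_{f\,\overline{n+f}}$. It is bounded by $Ce^{-M_nt}$ uniformly in ${\bf y}$. Thus
\begin{equation}
E_n=M_n,\qquad1\le n\le N_f/2 .
\label{EM}
\end{equation}
Concavity gives $E_{n+1}-E_n\le E_2-E_1=m-B$, which proves Eq.~(\ref{Mn}).

Concavity also makes $E_s/s$ nonincreasing. If $E_s/s=E_n/n$ for some $0<s<n$, then $E$ is linear on $[0,n]$, contradicting $E_2<2E_1$. Hence there is a $\delta>0$ such that
\begin{equation}
E_s\ge s\,(M_n/n+\delta),\qquad s=0,\tfrac12,1,\dots,n-\tfrac12 .
\end{equation}

Now consider two or more hadrons with the required total flavor. Their values $s_i$ satisfy $\sum_is_i\ge n$. If every $s_i<n$, their total energy is at least $M_n+n\delta$. If some $s_i\ge n$, that hadron alone has energy at least $M_n$, and each of the others adds at least the mass gap. $\square$

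\item \textbf{Identify the tetraquark channel.}

Consider the local scalar operator $\Omega=\pi_{1\bar3}\pi_{2\bar4}-\pi_{1\bar4}\pi_{2\bar3}$. It is antisymmetric in the quark flavors and in the antiquark flavors, which defines the $AA$ channel of Ref.~\cite{BHR}. With $S=S(y,0)$,
\begin{equation}
\langle\Omega(y)\Omega^\dagger(0)\rangle=2\big\langle X^2+\tr\,(SS^\dagger)^2\big\rangle\ge2\langle X^2\rangle .
\end{equation}
The sum over ${\bf y}$ is therefore at least $2\sup_{\bf y}\langle X^2\rangle$. By Eq.~(\ref{EM}), its lowest energy is $M_2$. The tetraquark is a scalar in the $AA$ channel, which is the channel where attraction is seen in the simulations.

The doubly symmetric ($SS$) channel, which contains $\pi^+\pi^+$, has the opposite sign for the exchange term. Detmold bounds its correlator by the second moment of the pion contraction, and takes that moment to decay at the rate $2m$ \cite{Detmold}. Theorem 1 and Eq.~(\ref{EM}) show that this last step fails for $d\le2$. They do not determine the sign of the $\pi^+\pi^+$ interaction.

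\end{enumerate}

\section{Theory and Phenomenology}
\label{sec-phen}

\begin{enumerate}[{3}.1]

\item \textbf{Remove the assumptions in the heavy quark limit.}

For nonrelativistic quarks binding can be proved outright, and unequal masses are allowed. Give quarks 1 and 2 the mass $M$, and antiquarks 3 and 4 the mass $M'$, with all flavors distinct. One-gluon exchange gives
\begin{equation}
H=\sum_i\frac{p_i^2}{2m_i}+V,\qquad V=-\frac1{C_F}\sum_{i<j}T_i\cdot T_j\,v(r_{ij}),
\end{equation}
where $v=b|r|$ for $d=1$, $v=b\ln|r|$ for $d=2$, and $b>0$. Let $\phi$ be the normalized meson ground state and $\epsilon$ its energy.

\medskip
\noindent{\bf Proposition.} {\it For $d=1,2$, every $N_c\ge2$, and every mass ratio, the color-singlet spectrum of $H$ extends strictly below $2\epsilon$.}
\medskip

\noindent{\it Proof.} Let $|a\rangle$ and $|b\rangle$ be the normalized color states with singlet pairs $(13)(24)$ and $(14)(23)$. Their overlap is $1/N_c$. Write $v_a=v_{13}+v_{24}$, $v_b=v_{14}+v_{23}$, and $v_c=v_{12}+v_{34}$. Singlet pairs have $T_i\cdot T_j=-C_F$, and $\sum_iT_i=0$, so
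\begin{equation}
\langle a|V|a\rangle=v_a,\qquad\langle b|V|b\rangle=v_b,\qquad\langle b|V|a\rangle=(v_a+v_b-v_c)/N_c .
\end{equation}

Put $\phi_a=\phi(r_{13})\phi(r_{24})$ and $\phi_b=\phi(r_{14})\phi(r_{23})$, and let $R_a$ and $R_b$ be the corresponding meson separations. With $\psi$ as in Eq.~(\ref{psi}), take
\begin{equation}
\Psi=\phi_a\psi(R_a)|a\rangle+\phi_b\psi(R_b)|b\rangle .
\end{equation}
The product $\phi_a\phi_b$ decays exponentially in all relative coordinates. Thus, as $\ell\to\infty$,
\begin{equation}
\langle\Psi|H-2\epsilon|\Psi\rangle=\frac{2\|\nabla\psi\|^2}{M+M'}+\frac{2J}{N_c}+o(1),\qquad J=\int\phi_a\phi_b\,(v_b-v_c),
\end{equation}
and the first term tends to zero.

Away from $k=0$ the Fourier transform of $v$ is $-w/k^2$ with $w>0$, and additive constants cancel in $v_b-v_c$. Write $\int_p=\int d^dp/(2\pi)^d$. Then
\begin{equation}
\int\phi_a\phi_b\,e^{ik\cdot r_{14}}=\int_p\hat\phi_p^3\,\hat\phi_{p+k},\qquad
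\int\phi_a\phi_b\,e^{ik\cdot r_{12}}=\int_p\hat\phi_p^2\,\hat\phi_{p+k}^2,
\end{equation}
and the same holds for $r_{23}$ and $r_{34}$ respectively. Symmetrizing in $p$ and $p+k$ gives
\begin{equation}
J=-\int_k\int_p\frac w{k^2}\,\hat\phi_p\hat\phi_{p+k}\,(\hat\phi_p-\hat\phi_{p+k})^2 .
\end{equation}
The off-diagonal kernel of the meson Hamiltonian in momentum space is negative, so replacing $\hat\phi$ by $|\hat\phi|$ cannot raise the energy. The ground state is unique, and hence $\hat\phi\ge0$. Since $\hat\phi$ is continuous and not constant, $J<0$. The expectation value is therefore negative for large $\ell$. $\square$

Here $J$ is the exchange integral known from exciton physics \cite{KK}. The mechanism is the quark recombination that dominates in Refs.~\cite{Saz1,Saz2}, but no expansion in $1/N_c$ is made.

\item \textbf{Constrain four-dimensional QCD.}

Theorem 1 applies to the screening spectrum of 3+1 dimensional QCD at any nonzero temperature. The transfer matrix along a space axis acts on two infinite directions and the thermal circle, so $d=2$. If (A)--(C) hold for the screening correlators, the lowest four-flavor screening mass is strictly less than twice the pion screening mass.

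At zero temperature $d=3$, the second bound in Eq.~(\ref{norms}) is lost, and binding does not follow. Lemma 1 remains valid. Suppose that there is no bound state and that the scattering lengths are finite, with $a>0$ for attraction. We use the standard threshold expansion \cite{LuscherV,MT,BH}. For two distinguishable particles of mass $m$, the connected zero-momentum correlator divided by the two single-particle correlators is $4\pi at/m+O(\sqrt t)$. At finite lattice spacing $m$ is the kinetic mass in this formula.

An S-wave $\pi_{1\bar3}\pi_{2\bar4}$ pair is an equal mixture of $SS$ and $AA$, so $R(t)=2\pi(a_{SS}+a_{AA})\,t/m+O(\sqrt t)$. Lemma 1 now gives, for every choice of ${\cal O}$,
\begin{equation}
a_{SS}+a_{AA}\ \ge\ \frac m{2\pi}\,\frac{\sigma^2}{\chi}.
\label{abound}
\end{equation}
Only the sign of the left side is fixed by Refs.~\cite{GPS,Nussinov}. The right side can be measured from the vacuum and a single pion, without any two-hadron calculation.

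The coefficient is that of single scalar exchange. If ${\cal O}$ is the field of a scalar of mass $\mu$ that shifts the pion energy by $-\lambda{\cal O}$, then $\sigma=\lambda/\mu^2$ and $\chi=1/\mu^2$. The Born amplitude $\lambda^2/\mu^2$ then saturates Eq.~(\ref{abound}).

\item \textbf{Revisit the large $N_c$ argument.}

Under (A)--(C), heavy quarks are not needed for exotic hadrons in 1+1 or 2+1 dimensions, and neither is a change of color representation. A tetraquark of fundamental quarks lies below the two-pion threshold at every finite $N_c$.

This does not conflict with Ref.~\cite{CL1}. Ordinary counting gives $\sigma=O(1)$ and $\chi=O(N_c^2)$, so nothing prevents the binding energy from vanishing as $N_c\to\infty$. In two space dimensions an attraction of order $1/N_c$ is expected to give binding that is exponentially small in $N_c$, and so invisible at every order of the expansion. Power counting in $1/N_c$ therefore cannot, by itself, exclude stable exotics at finite $N_c$. Whether the $AA$ tetraquark binds for some quark mass in 3+1 dimensions remains open.

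\end{enumerate}

\end{document}
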